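\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BBP}{\mathbb{P}}
\newcommand{\shb}{\mathcal{B}}
\newcommand{\shc}{\mathcal{C}}
\newcommand{\shd}{\mathcal{D}}
\newcommand{\she}{\mathcal{E}}
\newcommand{\shk}{\mathcal{K}}
\newcommand{\shm}{\mathcal{M}}
\newcommand{\shn}{\mathcal{N}}
\newcommand{\sho}{\mathcal{O}}
\newcommand{\shp}{\mathcal{P}}
\newcommand{\shw}{\mathcal{W}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Sol}{Sol^{t}}
\newcommand{\car}{\operatorname{char}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
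\newcommand{\Kos}{\operatorname{Kos}}
\newcommand{\rhom}{R\mathcal{H}om}
\newcommand{\rihom}{R\mathcal{I}hom}
\newcommand{\inddlim}{\mathop{\text{``}\varinjlim\text{''}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Regularity of temperate solutions\\ along singular cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\shm$ be a coherent $\shd$-module on an open subset $X$ of $\C^n$, and let
$V\subset\C^n$ be an algebraic cone with arbitrary singularities. We introduce a
Levi condition along $V$ and prove that it makes the ind-sheaf of temperate
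solutions of $\shm$ regular along $X\times V$, zero-section included. For every
$\shm$, this condition is equivalent to regularity with holomorphic parameters.
It is equivalent to regularity itself if $\shm$ is pure with characteristic
variety $X\times V$, or has constant coefficients.
\end{abstract}

\tableofcontents

\section{Introduction}

The holomorphic solutions of a coherent $\shd_X$-module $\shm$ on a complex
manifold $X$ propagate according to the geometry of its characteristic variety
$\car(\shm)$. Solutions with temperate growth also feel the lower order terms of
the equations. They form an ind-sheaf $\Sol(\shm)$, that is, a formal inductive
limit of sheaves $F_i$.

Kashiwara and Schapira \cite{KS03} attach two microlocal notions to such a limit.
The micro-support only records where the sets $SS(F_i)$ accumulate. Regularity
along a conic set $S$ asks that the $F_i$ can be chosen with $SS(F_i)\subset S$,
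and an ind-sheaf is called regular if it is so along its own micro-support. They
prove that $SS(\Sol(\shm))=\car(\shm)$, and that $\Sol(\shm)$ is regular when
$\shm$ is regular holonomic.

For holonomic modules, the converse of the second statement was obtained by
Martins \cite{Ma1} on curves and by Ito and Sakamoto \cite{IS} in general. Beyond
the holonomic case, Martins \cite[Prop.~3.8]{Ma2} proved that $\Sol(\shm)$ is
regular along an involutive vector subbundle of $T^*X$ if $\shm$ has regular
singularities along it in the sense of \cite{KO}. Sakamoto \cite[Th.~1.3]{Sa}
showed that the $F_i$ may then be taken $\R$-constructible. In suitable
coordinates the subbundle is $X\times V$, with $V$ a linear subspace of $\C^n$,
and both proofs use the fact that $\shm$ is an inverse image
\cite[Lem.~3.6]{KMS}.

Here we allow $V$ to be any algebraic cone. Regular singularities are then no
longer sufficient, as the operator $\partial_1\partial_2+\partial_3$ shows. They
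are replaced by a Levi condition, which says that the system is elliptic at all
the covectors lying far enough from $V$ (Definition~\ref{def:levi}). Our results
are the following.
\begin{enumerate}
\item[(i)] The Levi condition implies that $\Sol(\shm)$ is regular along
$X\times V$. This holds microlocally, and for real semi-algebraic cones as well
(Theorem~\ref{th:suff}). The inclusion $SS(\Sol(\shm))\subset\car(\shm)$ and the
theorem of Martins are the cases where $V$ is zero or linear.
\item[(ii)] For every coherent $\shm$, the Levi condition is necessary and
sufficient for the solutions with holomorphic parameters to be regular along $V$
(Theorem~\ref{th:main}).
\item[(iii)] If $\shm$ is pure and $\car(\shm)=X\times V$, then $\Sol(\shm)$ is
regular if and only if the Levi condition holds. On a connected $X$, regularity
at one point of the zero-section implies regularity everywhere
(Theorem~\ref{th:main}).
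\item[(iv)] For a system with constant coefficients, $\Sol(\shm)$ is regular if
and only if the affine variety of the system stays within a bounded distance of
its cone at infinity (Theorem~\ref{th:const}).
\end{enumerate}
We do not decide whether the parameters in (ii) can be dropped for all non-pure
modules; for these we obtain the Levi condition on a dense open subset. Nor do we
treat regularity along sets which are not invariant by translations.

Our condition is a complex counterpart of the one of G{\aa}rding \cite{Ga} and
Svensson \cite{Sv} for hyperbolic polynomials, of its extension to variable lower
order terms \cite{Du,Wa}, and of the notion of constant strength
\cite[Ch.~XIII]{Ho}. The main analytic tool is the Laplace transform of
\cite{KS16}. We apply it to a family of sheaves which quantizes the Lipschitz
Hamiltonian $\dist(\xi,V)$, an idea that comes from \cite{Ta,GKS}. The rings used
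for the converse are modelled on second microlocalization \cite{La}.

\section{Notations and review}

We use the notations of \cite{KS90,KS01,KS03}. The base field is $\C$. ``Sheaf''
and ``ind-sheaf'' mean objects of the bounded derived categories, and the
functors $\iota$ and $\beta$ are not written.

\medskip\noindent{\bf Geometry.}
From now on $X$ is open in $\C^n$. We identify $T^*X=X\times\C^n$ with the real
cotangent bundle by $\Real\langle x,\xi\rangle$. A \emph{cone} is a non-empty
closed real semi-algebraic set $\Gamma\subset\C^n$ stable by $\R^+$. It is
\emph{complex} if it is defined by homogeneous complex polynomials. We set
\[
d(\zeta)=d_\Gamma(\zeta)=\dist(\zeta,\Gamma).
\]
This function is semi-algebraic, $1$-Lipschitz and positively homogeneous.

\medskip\noindent{\bf Ind-sheaves.}
For an ind-sheaf $F$, the functor $J(F)=\Hom(\cdot,F)$ on compactly supported
sheaves is an ind-object. It is represented by a system in some
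$D^{[a,b]}(\C_X)$ \cite[Th.~3.1]{KS03}. One says that $F$ is regular along $S$
at $p=(x_0;\xi_0)$ if, for some $F'$ isomorphic to $F$ near $x_0$ and some
neighborhood $\Omega$ of $p$, one has $J(F')\simeq\inddlim_i J(F_i)$ with
$F_i\in D^{[a,b]}(\C_X)$ and $SS(F_i)\cap\Omega\subset S$.

If $\xi_0=0$, conicity allows $\Omega$ to contain all the covectors above a
neighborhood of $x_0$. If $\xi_0\neq0$, regularity along $X\times\Gamma$ at $p$
amounts to regularity at $(x_0;0)$ along $X\times\Gamma_U$, where
\begin{equation}\label{eq:gammaU}
\Gamma_U=\Gamma\cup(\C^n\setminus U)
\end{equation}
for some open conic semi-algebraic neighborhood $U$ of $\xi_0$.

\medskip\noindent{\bf Kernels.}
For coherent $\shd_X$-modules $\shm$ and $\shn$, we set
\[
\Sol(\shm)=\rihom_{\shd_X}(\shm,\sho^t_X),\qquad
\shk(\shm,\shn)=\rihom_{\shd_X}
\bigl(\shm,\sho^{t\,(0,n)}_{X\times X}\otimes^L_{\shd_X}\shn\bigr)[n].
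\]
Here $\shm$ refers to the first variable $x$, and $\shn$ to the second variable
$x'$. Multiplication and integration of temperate forms (see \cite[\S7]{KS01},
\cite[\S7]{Pr}) give a morphism
\begin{equation}\label{eq:compose}
Rq_{1!!}\bigl(\shk(\shm,\shn)\otimes q_2^{-1}\Sol(\shn)\bigr)\to\Sol(\shm).
\end{equation}
The kernel $\delta(x-x')dx'$ defines $\delta_\shm\colon\C_\Delta\to\shk(\shm,\shm)$,
where $\Delta$ is the diagonal. Through \eqref{eq:compose} it induces the
identity of $\Sol(\shm)$.

For $y\in X$, set $\shb_y=\shd_X/\sum_i\shd_X(x_i-y_i)$ and $i_y(x)=(x,y)$. Then
\begin{equation}\label{eq:twokernels}
\shk(\shm,\shd_X)\simeq\Sol(\shm\boxtimes\shd_X)[n],\qquad
\shk(\shm,\shb_y)\simeq i_{y*}\Sol(\shm)[n].
\end{equation}

\medskip\noindent{\bf Laplace transform.}
Fix a cone $\Gamma$ and let $q(w,\zeta)=w$ on $\C^n\times\C^n$. For $r\in\R$, set
\[
W_r=Rq_!\,\C_{\{\Real\langle w,\zeta\rangle\geq r\,d(\zeta)\}}[2n].
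\]
Then $W_0\simeq\C_{\{0\}}$, and restriction gives $W_r\to W_{r'}$ for $r\leq r'$.
The support of $W_r$ lies in $\{|w|\leq|r|\}$. Indeed, if $|w|>|r|$, the fiber
above $w$ meets each real line of direction $\bar w$ in a closed half-line.

Fix $y\in X$ and $r\geq0$. Denote by $\shc_r$ the Dolbeault complex, in the
variable $\zeta\in\C^n$, with the following coefficients: smooth functions
$a(x,\zeta)$, holomorphic in $x$ on a neighborhood of $y$, such that for some $N$
every real derivative of $a$ in $\zeta$ is
$O\bigl((1+|\zeta|)^Ne^{-r\,d(\zeta)}\bigr)$, uniformly in $x$.

\begin{theorem}[{\cite[\S\S4, 6]{KS16}}]\label{th:laplace}
The Laplace transform in $w$ induces isomorphisms
\[
\varinjlim_B\RHom(\C_B\boxtimes W_r,\sho^t_{X\times\C^n})[n]\simeq\shc_r,
\]
where $B$ ranges over the open balls centered at $y$. They are compatible with
the change of $r$. They hold in the derived category of modules over the tensor
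product of $\shd_{X,y}$ and the Weyl algebra, with $\partial_w\mapsto\zeta$ and
$w\mapsto-\partial_\zeta$. The same is true without the variable $x$.
\end{theorem}

Let us indicate how this is read off from \cite{KS16}. There it is proved that
the enhanced Fourier--Sato transform exchanges the enhanced ind-sheaves $\sho^E$
of a vector space and of its dual. This is a case of the theorem on holonomic
kernels, which applies equally to $e^{-\langle w,\zeta\rangle}$ on
$X\times\BBP^n\times\BBP^n$. The inverse transform of $\C_{\{t\geq rd\}}$ is
$W_r\boxtimes\C_{\{t\geq0\}}$. Indeed, if $\psi$ is continuous and homogeneous
and $c>0$, the sets $\{\psi\geq c\}$ and $\{-c\leq\psi<0\}$ have no cohomology
with compact supports. Finally, the morphisms from $\C_{\{t\geq rd\}}$ to
$\sho^E$ are computed in loc.\ cit.\ by temperate currents multiplied by
$e^{-rd}$, with $d$ replaced by a smooth semi-algebraic function at bounded
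distance. The inclusion of $\shc_r$ in the complex of germs of such currents is a
quasi-isomorphism. This follows from the Dolbeault lemma in $x$ and from
convolution with a compactly supported parametrix of $\bar\partial_\zeta$, which
preserves the weight since $d$ is Lipschitz.

Put $w=x-x'$. For $B$ and $r$ small, $W_{r,B}=\C_B\boxtimes W_r$ is a sheaf on
$X\times X$. Set
\[
h^j_0=\varinjlim_B\Hom(W_{0,B},\cdot\,[j]),\quad
h^j_+=\varinjlim_{B,\ r>0}\Hom(W_{r,B},\cdot\,[j]),\quad
\shc_+=\bigcup_{r>0}\shc_r.
\]
There is a morphism of cohomological functors $h_+\to h_0$.
Theorem~\ref{th:laplace} gives, compatibly for $*=+$ and $*=0$,
\begin{equation}\label{eq:h}
\begin{aligned}
h^j_*(\shk(\shm,\shd_X))&\simeq H^j\RHom_{\shd_{X,y}}(\shm_y,\shc_*),\\
h^j_*(\shk(\shm,\shb_y))&\simeq H^j\RHom_{\shd_{X,y}}(\shm_y,\Kos(\shc_*)).
\end{aligned}
\end{equation}
Here $P(x,\partial)$ acts on $\shc_*$ as $P(x,\zeta+\partial_x)$, and $\Kos$ is
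the Koszul complex, in degrees $\leq0$, of the operators
$x_i-y_i+\partial_{\zeta_i}$.

\section{Complements on the distance to a variety}

Let $f$ be a polynomial of degree $k\geq1$ and let $d_f$ be the distance to its
zeros. By factorizing $f$ on complex lines, one gets
\begin{equation}\label{eq:poly}
|f(\xi)|\leq\Bigl(1+\frac{|\xi-\zeta|}{d_f(\zeta)}\Bigr)^k|f(\zeta)|,\qquad
\frac1{d_f}\asymp\max_{\alpha\neq0}\Bigl|\frac{f^{(\alpha)}}{f}\Bigr|^{1/|\alpha|}
\end{equation}
(see \cite[Lem.~11.1.4]{Ho}). The sign $\asymp$ means that the ratio is bounded
above and below by positive constants.

\begin{lemma}\label{le:proj}
Let $Z\subsetneq\C^n$ be a non-empty algebraic set.
\begin{enumerate}
\item[\rm(i)] If $Z$ has pure dimension $m-1$, there are finitely many orthogonal
projections $\pi\colon\C^n\to\C^m$, finite on $Z$, such that
$\dist(\zeta,Z)\asymp\max_\pi\dist(\pi\zeta,\pi Z)$.
\item[\rm(ii)] There are finitely many non-zero polynomials $f$ vanishing on $Z$,
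homogeneous if $Z$ is a cone, such that $\dist(\cdot,Z)\asymp\max_f d_f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $\zeta\notin Z$, let $Z_\zeta$ be the closure in $\BBP^n$ of
$(Z-\zeta)/\dist(\zeta,Z)$. These cycles have a fixed degree and avoid the open
unit ball. The effective $(m-1)$-cycles with these two properties form a compact
set. Each of them is disjoint from the closure of a generic vector subspace $E$
of codimension $m$, and nearby cycles stay at a distance from it which is bounded
below. Hence there are $c>0$ and finitely many subspaces $E$ such that, for each
$\zeta$, one of them has its closure disjoint from $Z_\zeta$ and satisfies
$\dist(E,Z-\zeta)\geq c\dist(\zeta,Z)$. Project along those $E$ which occur. The
projections are finite on $Z$, since $E$ avoids the points at infinity of $Z$.

(ii) Apply (i) to each irreducible component. The images are hypersurfaces. Take
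all the products formed with one of their equations for each component.
\end{proof}

\begin{lemma}\label{le:charts}
Let $f$ be a non-constant homogeneous polynomial on $\C^m$. There are finitely
many smooth connected affine varieties $S$, each with a compact subset $S^c$ and
regular maps $\omega\colon S\to\C^m\setminus\{0\}$ and $\sigma\colon S\to\C$,
$\sigma\not\equiv0$, such that $|\sigma|\asymp d_f(\omega)$ on compact sets and
the images of the $S^c$ cover $\BBP^{m-1}$.
\end{lemma}

\begin{proof}
The closed unit polydiscs of the hyperplanes $\{\omega_i=1\}$ cover $\BBP^{m-1}$.
To the function field of such a hyperplane, adjoin an $|\alpha|$-th root of each
$f^{(\alpha)}/f$. Normalization and Hironaka's theorem give a proper surjection
from a smooth variety on which these roots generate an invertible fractional
ideal. On a small affine open set $S$, let $1/\sigma$ be a generator. By
\eqref{eq:poly}, $|\sigma|\asymp d_f(\omega)$ locally. In particular $\sigma$ is
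locally bounded, hence regular. The inverse image of the polydisc is compact, and
the result follows.
\end{proof}

We call these data the \emph{charts} of $f$.

\section{Regularity along a cone}

In this section we show that regularity along $X\times\Gamma$ is detected by the
sheaves $W_r$. We denote by $*$ the convolution on $\C^n$, possibly with
parameters.

If $L$ is a conic sheaf on a real vector space, \cite[Th.~5.5.5]{KS90} gives
\begin{equation}\label{eq:fs}
SS\bigl(Rq_{1!}(\C_{\{\langle w,\zeta\rangle\geq0\}}\otimes q_2^{-1}L)\bigr)
\subset\{(w;\xi);\ \xi\in\supp L\}.
\end{equation}

\begin{lemma}\label{le:invariance}
Let $Y$ be a manifold and let $F$ be an ind-sheaf on $X\times Y$, regular along
$(X\times\Gamma)\times T^*Y$ at the zero covector above $(x_0,y_0)$. If $G$ is a
sheaf with compact support close enough to $(x_0,y_0)$ and $r>0$ is small, then
$\Hom(W_r*G,F)\to\Hom(G,F)$ is bijective.
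\end{lemma}

\begin{proof}
By passing to the inductive limit, we may assume that $F$ is a sheaf whose
micro-support is contained in $\{\xi\in\Gamma\}$ above a fixed neighborhood of
$(x_0,y_0)$. The $W_t$ are the slices of a sheaf $\shw$ on $\C^n\times\R$, which
is the transform, up to a shift, of the constant sheaf on the graph of $-d$. Let
$\tau$ be dual to $t$. By \eqref{eq:fs}, $\tau=-d(\xi)$ on $SS(\shw)$, hence also
on $SS(\shw*G)$.

Let $p$ and $t$ be the projections from $X\times Y\times\R$ to $X\times Y$ and
to $\R$. On a neighborhood of $[0,r]$, consider
\[
N=Rt_*\rhom(\shw*G,p^!F).
\]
The map $t$ is proper on the support. By \cite[Prop.~5.4.4, Cor.~6.4.5]{KS90}, a
covector of $SS(N)$ is a limit of numbers $d(\xi'_k)$, where $\xi_k-\xi'_k\to0$
for some $\xi_k\in\Gamma$. It is thus zero, and $N$ is locally constant.
Therefore both morphisms
\[
W_0\longleftarrow Rp_!(\shw_{\{0\leq t\leq r\}})\longrightarrow W_r
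\]
become isomorphisms after applying $\RHom(\cdot*G,F)$. The set of $t\in[0,r]$
such that $\Real\langle w,\zeta\rangle\geq t\,d(\zeta)$ is empty or is a compact
interval containing $0$. So the left arrow is already an isomorphism, and the
resulting morphism $W_0\to W_r$ is the natural one.
\end{proof}

In general a singular cone has no continuous nearest point projection. The next
lemma gets around this by using one on each stratum.

\begin{lemma}\label{le:factor}
For each $r>0$, the morphism $W_0\to W_r$ factorizes through a sheaf $H$ such that
$SS(H)\subset\C^n\times\Gamma$ above a neighborhood of $0$.
\end{lemma}

\begin{proof}
Choose a positively homogeneous semi-algebraic map $\nu\colon\C^n\to\Gamma$ with
$|\zeta-\nu(\zeta)|=d(\zeta)$. There is a filtration of $\C^n$ by closed conic
semi-algebraic sets such that $\nu$ is continuous on each of the successive
differences $A_1,\dots,A_l$. Restricting $\zeta$ to these sets filters $W_c$,
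compatibly with $c$. Call the pieces $W_c^1,\dots,W_c^l$.

Set $\epsilon=r/2l$ and $B=\{|w|<\epsilon\}$. In $B\times A_j$ we have inclusions
of closed sets
\[
\{\Real\langle w,\zeta\rangle\geq c\,d\}\supset
\{\Real\langle w,\nu(\zeta)\rangle\geq(c+\epsilon)d\}\supset
\{\Real\langle w,\zeta\rangle\geq(c+2\epsilon)d\}.
\]
Hence, on $B$, the morphism $W^j_c\to W^j_{c+2\epsilon}$ factorizes through the
proper direct image of the constant sheaf on the middle set, shifted by $2n$.
This direct image is the restriction to $\{t=c+\epsilon\}$ of the transform of
$R(\nu,-d)_!\C_{A_j}$, a conic sheaf supported by $\Gamma\times\R$. By
\eqref{eq:fs} and \cite[Cor.~6.4.4]{KS90}, its micro-support lies in
$B\times\Gamma$.

Consider the quotient of $D^b(\C_B)$ by the sheaves with micro-support in
$B\times\Gamma$. There, $W_c\to W_{c+2\epsilon}$ vanishes on each of the $l$
pieces. By induction on $l$, a composite of $l$ such morphisms is zero. Thus
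$W_0|_B\to W_r|_B$ is zero in the quotient, which means that it factorizes
through a sheaf with micro-support in $B\times\Gamma$. Since $W_0$ is supported
at $0$, we may take for $H$ the extension by zero of this sheaf.
\end{proof}

\begin{proposition}\label{pr:criterion}
Let $F$ be an ind-sheaf on $X$, let $B$ be a ball centered at $x_0$ and let
$r>0$. Assume that each morphism $G\to F$, where $G$ is a sheaf with compact
support in $B$, factorizes through $G\to(W_r*G)_B$. Then $F$ is regular along
$X\times\Gamma$ at $(x_0;0)$.
\end{proposition}

\begin{proof}
Take $H$ as in Lemma~\ref{le:factor} and a small ball $B'\Subset B$ centered at
$x_0$. Set $F'=F\otimes\C_{B'}$. Write $J(F')\simeq\inddlim_i G_i$, with
$G_i=(G_i)_{B'}$ in a fixed $D^{[a,b]}(\C_X)$. The hypothesis, tensored by
$\C_{B'}$, shows that $G_i\to F'$ factorizes through $H_i=(H*G_i)_{B'}$. The
$H_i$ lie in a fixed range of degrees. If $B'$ is small enough, independently of
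$i$, then $SS(H_i)\subset X\times\Gamma$ above $B'$.

In the filtrant category of all morphisms from compactly supported sheaves to
$F'$, each object maps to one of the $H_i\to F'$. These therefore span a small,
filtrant and cofinal full subcategory, and $J(F')\simeq\inddlim H_i$.
\end{proof}

\section{Ind-sheaves and the Levi condition}

We write $P(x,\xi)$ for the total symbol of a differential operator $P$.

\begin{definition}\label{def:levi}
Let $\shm$ be a coherent $\shd_X$-module, $\Gamma$ a cone and $p=(x_0;\xi_0)$. A
germ $u\in\shm_{x_0}$ satisfies the \emph{Levi condition} along $\Gamma$ at $p$
if there exist a finite-dimensional vector space $\shp$ of operators annihilating
$u$, a conic neighborhood $U$ of $\xi_0$ and $C>0$ with the following property.
For each $\zeta\in U$ with $d(\zeta)\geq C$, there is $P\in\shp$ such that
\[
P(x_0,\zeta)=1,\qquad
|P(x,\xi)|\leq C\quad\text{for }|x-x_0|\leq1/C,\ |\xi-\zeta|\leq d(\zeta).
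\]
The module $\shm$ satisfies the condition if $\shm_{x_0}$ is generated by such
germs. If $\xi_0=0$, then $U=\C^n$ and we say ``at $x_0$''.
\end{definition}

Since the degrees are bounded, the radius $d(\zeta)$ may be multiplied by any
positive constant. By Cauchy's inequalities, the condition is open in $x_0$.

\begin{theorem}\label{th:suff}
If $\shm$ satisfies the Levi condition along $\Gamma$ at $p$, then $\Sol(\shm)$
is regular along $X\times\Gamma$ at $p$.
\end{theorem}

The condition along $\Gamma$ at $p$ implies the condition at $x_0$ along a cone
\eqref{eq:gammaU}. So we assume that $\xi_0=0$. We take $y=x_0$ in \eqref{eq:h}
and write $O$, $D$, $M$ for the germs at $x_0$ of $\sho_X$, $\shd_X$, $\shm$.

\begin{lemma}\label{le:vanish}
One has $\RHom_D(M,\shc_0/\shc_+)\simeq0$.
\end{lemma}

\begin{proof}
(a) Each term of $\shc_0/\shc_+$ is a finite sum of copies of the $D$-module
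$Q=\shc^0_0/\shc^0_+$. We first make the variable $\zeta$ discrete. Let
$\Lambda=(\Z+i\Z)^n$ and choose $\chi\in C_c^\infty(\C^n)$ with
$\sum_{\lambda\in\Lambda}\chi(\zeta-\lambda)^2=1$.

Consider the families $(a_\lambda(x,\theta))_{\lambda\in\Lambda}$ of smooth
functions, holomorphic in $x$ on a common neighborhood of $x_0$ and supported by
$\supp\chi$ in $\theta$, whose derivatives in $\theta$ are all
$O((1+|\lambda|)^N)$ for some $N$. Let $Q'$ be the quotient of this space by the
families for which they are $O((1+|\lambda|)^Ne^{-r\,d(\lambda)})$ for some $N$
and some $r>0$. Let $\partial$ act on $a_\lambda$ as $\lambda+\partial_x$. The
$D$-linear maps
\[
a\mapsto\bigl(\chi(\theta)e^{\langle x,\theta\rangle}a(x,\lambda+\theta)\bigr)_\lambda,
\qquad
(a_\lambda)\mapsto\sum_\lambda\chi(\zeta-\lambda)
e^{-\langle x,\zeta-\lambda\rangle}a_\lambda(x,\zeta-\lambda)
\]
make $Q$ a direct summand of $Q'$. It is enough to prove that $\Ext^j_D(M,Q')=0$
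for all $j$.

\medskip\noindent
(b) Let $\fF$ be the ring of functions of polynomial growth on $\Lambda$, two
functions being identified if they agree for $d(\lambda)$ large. Let $\fF^0$ be
the subring of bounded functions. The ring $\fA=\fF\otimes_\C D$ acts on $Q'$.
Set
\[
\hbar=1/d(\lambda),\qquad\eta_i=\hbar(\partial_i-\lambda_i).
\]
The finite sums $\sum b_\alpha\eta^\alpha$ with $b_\alpha\in\fF^0\otimes O$ form
a subring $\fA^0$. Every element of $\fA$ is the product of an element of $\fA^0$
by a central unit $(1+|\lambda|)^N$. Let $\fS\subset\fA^0$ be the multiplicative
set defined by $b_0(x_0)=1+O(\hbar)$. The Levi condition implies that
$\fF\otimes M$ is generated by elements which are killed by elements of $\fS$.

\medskip\noindent
(c) \emph{Each $P\in\fS$ is bijective on $Q'$.} It acts as $1-T$, where
$T=\sum_{|\alpha|\leq k}t_\alpha(x)(\hbar\partial_x)^\alpha$, the $t_\alpha$ are
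bounded and $t_0(x_0)=O(\hbar)$. For $\rho$ small and $d(\lambda)$ large,
$|t_0|\leq1/4$ on the polydisc of radius $\rho$ centered at $x_0$. Between two
polydiscs whose radii are at most $\rho$ and differ by $\rho/2l$, Cauchy's
inequalities bound the norm of $T$ by
\[
1/4+C\sum_{i=1}^k(\hbar l/\rho)^i.
\]
This is at most $1/2$ if $l\leq\epsilon\,d(\lambda)$ with $\epsilon$ small. For
such $l$, the operator $T^l$ has norm at most $2^{-l}$ from the radius $\rho$ to
the radius $\rho/2$. Take $l=\lfloor\epsilon\,d(\lambda)\rfloor$ and
$E=\sum_{i<l}T^i$. Then $E$ is uniformly bounded and $EP=PE=1-T^l$. As $T^l$ is
exponentially small in $d(\lambda)$, the claim follows.

\medskip\noindent
(d) \emph{If $P\in\fS$, each element of $\fA/\fA P$ is killed by an element of
$\fS$.} It is enough to treat the class $v$ of an element of $\fA^0$. This
element and $P$ involve finitely many bounded functions. Hence they come from the
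Noetherian ring
\[
A=O[\hbar,c_1,\dots,c_l]\langle\eta\rangle,\qquad[\eta_i,b]=\hbar\,\partial_ib,
\]
in which $\hbar$ and the $c_i$ are central indeterminates, and we may argue in
$L=A/AP$. Since $A/\hbar A$ is commutative, $PL\subset\hbar L$. The
$\hbar$-torsion of $L/Av$ is killed by a fixed power of $\hbar$, so that
$\hbar^kL\cap Av\subset\hbar Av$ for $k$ large. Therefore $(P^k-\hbar P')v=0$ for
some $P'\in A$, and the image of $P^k-\hbar P'$ belongs to $\fS$.

\medskip\noindent
(e) Call an $\fA$-module torsion if each of its elements is killed by an element
of $\fS$. By (d), a torsion module is a quotient of a direct sum of modules
$\fA/\fA P$, $P\in\fS$, with torsion kernel. Right multiplication by $P$ is
injective on $\fA$ because $D$ is a domain. Thus
$\RHom_\fA(\fA/\fA P,Q')\simeq0$ by (c). By induction on $j$, the functor
$\Ext^j_\fA(\cdot,Q')$ vanishes on all torsion modules. By (b) and (d),
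$\fF\otimes M$ is torsion, whence
$\Ext^j_D(M,Q')\simeq\Ext^j_\fA(\fF\otimes M,Q')=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:suff}]
By Lemma~\ref{le:vanish} and \eqref{eq:h}, the morphisms $h^j_+\to h^j_0$ are
bijective on $\shk(\shm,\shd_X)$. Using a finite free resolution of the second
argument, we find that they are bijective on $\shk(\shm,\shm)$. Hence
$\delta_\shm$ extends to a morphism $W_{r,B}\to\shk(\shm,\shm)$ for some $B$ and
some $r>0$.

Let $G\to\Sol(\shm)$ be a morphism from a sheaf with compact support in $B$. By
\eqref{eq:compose}, it extends to
$Rq_{1!}(W_{r,B}\otimes q_2^{-1}G)\simeq(W_r*G)_B$. It remains to apply
Proposition~\ref{pr:criterion}.
\end{proof}

\begin{remark}
If $p\notin\car(\shm)$ and $\xi_0\neq0$, each germ is killed by an operator which
is elliptic at $p$. The Levi condition then holds with $\Gamma=\{0\}$, and we
recover $p\notin SS(\Sol(\shm))$. If $\shm$ has regular singularities along
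$\{\xi_1=\dots=\xi_k=0\}$, it is generated by sections killed by
$\partial_1,\dots,\partial_k$ \cite[Lem.~3.6]{KMS}. Taking
$P=\partial_i/\zeta_i$, with $|\zeta_i|$ maximal among $i\leq k$, we recover the
theorem of Martins.
\end{remark}

\section{Necessity of the Levi condition}

A coherent module is called \emph{pure} if the characteristic varieties of all
its non-zero coherent submodules, on all open subsets, have the same dimension.
Its characteristic variety is then equidimensional (see \cite{Bj}).

\begin{theorem}\label{th:main}
Let $\shm$ be a coherent $\shd_X$-module and let $V$ be a complex cone. Consider
the conditions:
\begin{enumerate}
\item[\rm(a)] $\shm$ satisfies the Levi condition along $V$ at each point of $X$;
\item[\rm(b)] for every complex manifold $Y$, the ind-sheaf
$\Sol(\shm\boxtimes\shd_Y)$ is regular along $(X\times V)\times T^*Y$ at each
point;
\item[\rm(c)] $\Sol(\shm)$ is regular along $X\times V$ at each point.
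\end{enumerate}
Then:
\begin{enumerate}
\item[\rm(i)] {\rm(a)} $\Leftrightarrow$ {\rm(b)} $\Rightarrow$ {\rm(c)}. Under
{\rm(a)}, every germ of $\shm$ satisfies the Levi condition.
\item[\rm(ii)] {\rm(c)} implies the Levi condition on a dense open subset of $X$.
\item[\rm(iii)] Assume that $X$ is connected, that $\shm$ is pure and that
$\car(\shm)=X\times V$. Then {\rm(a)}, {\rm(b)} and {\rm(c)} are equivalent, and
they hold as soon as $\Sol(\shm)$ is regular at one point of the zero-section.
\end{enumerate}
\end{theorem}

Lemma~\ref{le:proj} will reduce the proof to the case of a hypersurface. Fix
$m\leq n$ and write $\zeta=(\zeta',\zeta'')\in\C^m\times\C^{n-m}$. Let
$f(\zeta')$ be a non-constant homogeneous polynomial and let
$\Gamma=\{f=0\}\subset\C^n$. Let $\shd'$ be the ring generated by $\sho_X$ and
$\partial_1,\dots,\partial_m$. We assume that $\shm$ is coherent over $\shd'$,
which is no restriction when $m=n$.

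We now write $O$, $D'$, $M$ for the sections over a small compact polydisc $K$.
The ring $O$ is Noetherian, and we may assume that $M$ has a finite free
resolution over $D'$. Take a chart of $f$, and let $R$ be the ring of regular
functions on $S\times\C$, with $\hbar$ the coordinate on $\C$. Set
\[
g=\hbar\sigma,\qquad\eta_i=\hbar(\partial_i-\omega_i/g)\quad(i\leq m),\qquad
A=(O\otimes_\C R)\langle\eta_1,\dots,\eta_m\rangle.
\]
The ring $A$ is Noetherian, $R$ is central in it, $A/\hbar A$ is commutative, and
$A[1/g]=D'\otimes_\C R[1/g]$.

For $z=(y,s)\in K\times S$, let $\fa_z\subset A$ be the ideal generated by
$\hbar$, $\eta$, $x-y$ and the maximal ideal of $s$. It is polycentral, hence has
the Artin--Rees property \cite[\S4.2]{MR}. So the $\fa_z$-adic completion
$L\mapsto\widehat L$ is exact on finitely generated left or right modules, and is
given by the tensor product with $\widehat A$. We set
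\[
\she_z=\widehat A[1/g].
\]
Writing the $\eta_i$ on the right identifies $\widehat A$ with the space of
formal series in $(x,s,\hbar,\eta)$ at $(y,s,0,0)$. In terms of these series, for
$i\leq m$,
\begin{equation}\label{eq:symbols}
\partial_i\cdot a=(\omega_i/g+\eta_i/\hbar+\partial_{x_i})a,\qquad
a\cdot x_i=(x_i+\hbar\partial_{\eta_i})a.
\end{equation}
The $x_i$ with $i>m$ are central.

\begin{lemma}\label{le:lattice}
\begin{enumerate}
\item[\rm(i)] Let $L\subset M\otimes R[1/g]$ be a finitely generated $A$-module
with $L[1/g]=M\otimes R[1/g]$. Then $\she_z\otimes_{D'}M=0$ if and only if
$(y,s,0)$ is outside the support of $L/\hbar L$ in $K\times S\times\C^m$.
\item[\rm(ii)] If $\she_{(y,s)}\otimes_{D'}M=0$ for all charts and all $s$, then
every $u\in\shm_y$ satisfies the Levi condition along $\Gamma$ at $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The element $g$ is injective on $L$, hence on $\widehat L$. Thus
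$\widehat L[1/g]=0$ if and only if $\widehat L=0$, that is, if and only if
$L=\fa_zL$.

(ii) The hypothesis depends only on $\shm_y$, so we may take $K$ centered at $y$
and $u\in M$. The completion of $Au$ is zero. Hence $Pu=0$ for some
$P\in1+\fa_z$. Specialize $P$ at the points of $S\times\C$ which are close to
$(s,0)$ and where $g\neq0$. We get operators which annihilate $u$ and lie in a
finite-dimensional space. Put $\zeta'=\omega/g$. Their symbols are polynomials in
$\hbar(\xi'-\zeta')$ with bounded coefficients, and their values at $(y,\zeta')$
are close to $1$. Moreover $d_f(\zeta')\asymp1/|\hbar|$. This is the Levi
condition for these values of $\zeta'$.

Every $\zeta'$ with $d_f(\zeta')$ large is of the form $\omega/g$, with $s$ in
one of the compact sets $S^c$ and $\hbar$ small. So finitely many $P$ suffice.
\end{proof}

We say that a property holds for \emph{very general} $y$ if it holds in the
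interior of $K$ outside a countable union of nowhere dense analytic subsets.

\begin{proposition}\label{pr:detect}
\begin{enumerate}
\item[\rm(i)] If $\Sol(\shm\boxtimes\shd_X)$ is regular along
$(X\times\Gamma)\times T^*X$ above $K\times K$, then
$\she_{(y,s)}\otimes_{D'}M=0$ for all interior points $y$ and all $s$.
\item[\rm(ii)] If $\Sol(\shm)$ is regular along $X\times\Gamma$ above $K$, then
the same holds for very general $y$ and all $s$.
\end{enumerate}
\end{proposition}

\begin{proof}
To treat both cases together, let $\Phi$ be the identity in case (i) and $\Kos$
in case (ii).

\medskip\noindent
(a) We claim that for each $j$ the map
\begin{equation}\label{eq:onto}
H^j\RHom_{\shd_{X,y}}(\shm_y,\Phi(\shc_+))\to
H^j\RHom_{\shd_{X,y}}(\shm_y,\Phi(\shc_0))
\end{equation}
is onto. By \eqref{eq:twokernels} and \eqref{eq:h}, this follows from
Lemma~\ref{le:invariance}. In case (ii) take $G=\C_{\{y\}}$. In case (i) take
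$G=W_{0,B}$, and note that $(W_r*G)_{B'\times X}\simeq W_{r,B'}$ for $B'\Subset B$
and $r$ small.

Let $\shc'_*$ be the analogue of $\shc_*$ in the variables $(x,\zeta')$. The
weight does not depend on $\zeta''$, and the temperate Dolbeault complex of
$\C^{n-m}$ resolves the polynomials. So the inclusion in $\shc_*$ of
$\shc'_*[\zeta'']\simeq\shd_{X,y}\otimes_{\shd'_y}\shc'_*$ is a
quasi-isomorphism. On $\shc'_*$, the Koszul operators with $i>m$ reduce to
$x_i-y_i$. The Spencer resolution with respect to
$\partial_{m+1},\dots,\partial_n$ gives
$\rhom_{\shd_X}(\shm,\shd_X)\simeq\rhom_{\shd'}(\shm,\shd')[m-n]$.

Let $C$ be the dual of a finite free resolution of $M$ over $D'$. The
surjectivity of \eqref{eq:onto} now says that
$C\otimes_{D'}\Phi(\shc'_+)\to C\otimes_{D'}\Phi(\shc'_0)$ is onto in cohomology.
Let $e$ be a cocycle of $C$ of degree $j$, identified with its total symbol.
Denoting by $\delta$ the total differential, we can write
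\begin{equation}\label{eq:cocycle}
e=a+\delta b,\qquad\delta a=0,
\end{equation}
where $a$ has coefficients in $\shc'_+$ and $b$ has coefficients in $\shc'_0$.

\medskip\noindent
(b) Multiplying the bases of the terms of $C$ by suitable powers of $g$, we find
a complex $C_A$ of finite free right $A$-modules with
$C_A[1/g]=C\otimes R[1/g]$. Pull back \eqref{eq:cocycle} by the holomorphic map
\[
(x,s,\hbar,\eta)\mapsto(x,\ \zeta'=\omega/g+\eta/\hbar),
\]
which is defined near $(y,s,0,0)$ outside $\{g=0\}$. The operators
$\zeta_i+\partial_{x_i}$ and $x_i+\partial_{\zeta_i}$ become those of
\eqref{eq:symbols}. They commute with multiplication by $g$ and $\hbar$.

For $\eta$ small one has $d_f(\zeta')\geq c/|\hbar|$. Fix an integer $l$ larger
than the order of $\delta$. For some $N_0$ and $c'>0$, the derivatives of order
at most $l+1$ of the pull-backs of $b$ and $a$ are respectively $O(|g|^{-N_0})$
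and $O(|g|^{-N_0}e^{-c'/|\hbar|})$. Hence there is $N$ such that $g^Nb$ and
\emph{all} the forms $a_k=\hbar^{-k}g^Na$, $k\geq0$, extend across $\{g=0\}$ as
forms of class $C^l$. By continuity,
\[
g^Ne=\hbar^ka_k+\delta(g^Nb),\qquad\delta a_k=0
\]
hold on a full neighborhood of $(y,s,0,0)$. Apply the Dolbeault lemma for germs
of currents, then take Taylor series. We obtain:
\begin{equation}\label{eq:divisible}
\text{the class of $g^Ne$ in $H^j(C_A\otimes_A\Phi(\widehat A))$ is divisible by
every $\hbar^k$.}
\end{equation}
In case (ii), $\Phi$ is here the Koszul complex of the right multiplications by
the $x_i-y_i$.

\medskip\noindent
(c) Set $L_j=H^j(C_A)$. We show that $\widehat L_j[1/g]=0$. Note that the classes
of the cocycles $e$ span $L_j[1/g]=H^j(C)\otimes R[1/g]$ over $R[1/g]$.

In case (i), the group in \eqref{eq:divisible} is $\widehat L_j$, which is
separated. So $g^Ne=0$ there, and the assertion follows.

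For case (ii), consider any finitely generated right $A$-module $L$. Each
$\hbar^kL/\hbar^{k+1}L$ is an increasing union of countably many finitely
generated $O$-modules. Hence, for very general $y$, its Koszul complex for $x-y$
has cohomology in degree $0$ only. This is a module over the commutative ring
$A/\hbar A$, so the same is true for its completion at $(y,s,0)$, for any $s$.
Since $\widehat L$ is $\hbar$-adically complete, $\Kos(\widehat L)$ is also
concentrated in degree $0$.

Let $L'_j$ be the quotient of $L_j$ by its $g$-torsion. Choose $y$ as above for
all the modules $L_j$ and $L'_j/gL'_j$. Then the group in \eqref{eq:divisible} is
$\widehat L_j/\widehat L_j(x-y)$, and its quotient
\[
E=\widehat{L'_j}/\widehat{L'_j}(x-y)
\]
has no $g$-torsion. Moreover $\bigcap_k\hbar^kE=0$, because
$\widehat{L'_j}(x-y)$ is the continuous image of a linearly compact space, hence
closed. By \eqref{eq:divisible}, every $e$ vanishes in $E[1/g]$. Therefore
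$L'_j\to E$ is zero. As $L'_j/L'_j\fa_z$ is a quotient of $E$, it is zero. Thus
$\widehat{L'_j}=0$, and the assertion follows.

\medskip\noindent
(d) We have shown that $C\otimes_{D'}\she_z$ is exact. A bounded exact complex of
free modules is contractible, so its dual is exact too. This gives
$\she_z\otimes_{D'}M=0$.
\end{proof}

The last step passes from very general points to all points. It is an analogue of
the equidimensionality theorem of Gabber and Kashiwara.

\begin{lemma}\label{le:pure}
Assume that $\shm$ is pure, that $\car(\shm)=X\times V$ with $\dim V=m-1$, and
that $\zeta\mapsto\zeta'$ is finite on $V$ with image $\{f=0\}$. Then, for each
$s$, the set of $y$ such that $\she_{(y,s)}\otimes_{D'}M\neq0$ is open and closed
in $X$.
\end{lemma}

\begin{proof}
The set is closed by Lemma~\ref{le:lattice}~(i). Let $y$ belong to it, and take
$K$ small and centered at $y$.

By the finiteness hypothesis, a good filtration of $\shm$ is good over $\shd'$,
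and the characteristic variety over $\shd'$ is $X\times\{f=0\}$. The largest
$\shd'_y$-submodule of $\shm_y$ of codimension at least $2$ is stable by all the
$\partial_i$, since they normalize $\shd'_y$. By purity it is zero. Hence $M$
embeds in $\Ext^1_{D'}(\Ext^1_{D'}(M,D'),D')$ (see \cite[App.~IV]{Bj}). The
torsion module $\Ext^1_{D'}(M,D')$ is a quotient of $(D'/PD')^l$ for some
$P\neq0$. Dualizing, we get an embedding
\[
M\hookrightarrow(D'/D'P)^l.
\]

Shrink $S$ around $s$ so that $g$ is a product of prime elements $\varpi$ of $R$.
Multiply $P$ by a unit of $R[1/g]$ so that it belongs to $A$ and is divisible by
no $\varpi$. The rings $A/\varpi A$ are domains, so $A/AP$ has no $g$-torsion.
Set $L=(M\otimes R[1/g])\cap(A/AP)^l$. Then $L/\hbar L$ embeds in
$(A/(\hbar A+AP))^l$. A principal ideal of the regular ring $A/\hbar A$ has no
embedded prime. Hence the support $\Sigma$ of $L/\hbar L$ is a union of
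hypersurfaces of $K\times S\times\C^m$. It contains $(y,s,0)$.

Each generator of $M$ is killed by an operator $P'\in D'$ whose principal symbol
is a power $f^k$. The element $g^{k\deg f}P'$ belongs to $A$, and modulo $\hbar$
it equals $f(\omega+\sigma\eta)^k$. The support $\Sigma$ does not depend on the
choice of $L$, by the proof of Lemma~\ref{le:lattice}~(i), which applies at every
point. Thus $f(\omega+\sigma\eta)=0$ on $\Sigma$. For $\eta$ small this forces
$\sigma=0$, because $|\sigma|\asymp d_f(\omega)$.

Near $(y,s,0)$, the set $\Sigma$ is therefore a non-empty hypersurface contained
in $K\times\{\sigma=0\}\times\C^m$. So it contains $(y',s,0)$ for all $y'$ close
to $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We may assume that $V\neq\C^n$.

(i) Assume (a). If $Y$ is open in $\C^k$, then $\shm\boxtimes\shd_Y$ satisfies
the Levi condition along $V\times\C^k$, with the same operators. So (b) follows
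from Theorem~\ref{th:suff}, and (c) is the case where $Y$ is a point.

Assume (b), and take the polynomials $f$ of Lemma~\ref{le:proj}~(ii) for $V$.
Regularity along $V$ implies regularity along each $\{f=0\}$. By
Proposition~\ref{pr:detect}~(i) with $m=n$, and by Lemma~\ref{le:lattice}~(ii),
each germ satisfies the Levi condition along each $\{f=0\}$. Since
$d_V\asymp\max_fd_f$, it satisfies the condition along $V$.

(ii) Argue in the same way with Proposition~\ref{pr:detect}~(ii). We get the Levi
condition at very general points, and this condition is open.

(iii) Suppose that $\Sol(\shm)$ is regular at $(x_0;0)$, hence above a
neighborhood of $x_0$. Take the projections $\pi$ of Lemma~\ref{le:proj}~(i) for
$V$. For each of them, choose unitary coordinates in which $\pi\zeta=\zeta'$, and
an equation $f$ of $\pi V$. By Proposition~\ref{pr:detect}~(ii), there is a point
$y$ such that $\she_{(y,s)}\otimes_{D'}M=0$ for all charts and all $s$. By
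Lemma~\ref{le:pure}, this holds at every $y\in X$. We conclude as in (i) that (a)
is satisfied.
\end{proof}

\section{Examples}

We make the criterion explicit in two cases. First, let $N$ be a finitely
generated $\C[\zeta]$-module with support $Z\subset\C^n$, and let
$\shm=\shd_X\otimes_{\C[\partial]}N$. Then $\car(\shm)=X\times V$, where $V$ is
the cone at infinity of $Z$.

\begin{theorem}\label{th:const}
Let $\Gamma$ be any cone. Then $\Sol(\shm)$ is regular along $X\times\Gamma$ at
$(x_0;\xi_0)$ if and only if $d_\Gamma$ is bounded on the intersection of $Z$
with a conic neighborhood of $\xi_0$. In particular, $\Sol(\shm)$ is regular if
and only if $\sup_{\zeta\in Z}\dist(\zeta,V)<\infty$.
\end{theorem}

\begin{proof}
By \eqref{eq:gammaU} we may assume that $\xi_0=0$. We may also assume that
$N\neq0$ and $\Gamma\neq\C^n$.

Suppose that $d$ is bounded on $Z$. Then $\dist(\zeta,Z)\geq d(\zeta)/2$ for
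$d(\zeta)$ large. Take the polynomials $f$ of Lemma~\ref{le:proj}~(ii) for $Z$,
and $k$ such that all the $f^k$ annihilate $N$. By \eqref{eq:poly}, the operator
$f(\partial)^k/f(\zeta)^k$, with $d_f(\zeta)$ maximal, satisfies
Definition~\ref{def:levi}. So Theorem~\ref{th:suff} applies.

Conversely, suppose that $\Sol(\shm)$ is regular along $X\times\Gamma$ at
$(x_0;0)$. By translation we take $x_0=0$. Let $L$ be a finite free resolution of
$N$. We use Lemma~\ref{le:invariance} with $G=\C_{\{0\}}$, and
Theorem~\ref{th:laplace} without the variable $x$. They show that
$\Hom^\bullet_{\C[\zeta]}(L,\shc_r)\to\Hom^\bullet_{\C[\zeta]}(L,\shc_0)$ is a
quasi-isomorphism for some $r>0$. It remains so after tensoring by $L$. Hence the
identity of $L$ is cohomologous to a cocycle $a$ with coefficients in $\shc_r$.

Evaluate at a point $\zeta$ the component of $a$ of form degree $0$. We obtain an
endomorphism of the fiber of $L$ at $\zeta$ which is homotopic to the identity.
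If $\zeta\in Z$, this fiber is not exact, so $1$ is an eigenvalue. Therefore
$1\leq C(1+|\zeta|)^ke^{-r\,d(\zeta)}$ on $Z$. The semi-algebraic function
$\rho\mapsto\sup\{d(\zeta);\ \zeta\in Z,\ |\zeta|\leq\rho\}$ is thus
$O(\log\rho)$, hence bounded.
\end{proof}

In particular, every homogeneous system with constant coefficients has a regular
ind-sheaf of temperate solutions, whatever the singularities of its
characteristic variety.

Next, let $P=P_k(\partial)+\sum_{j\geq1}P_{k-j}(x,\partial)$, where $P_i$ is
homogeneous of order $i$, $k\geq1$, and $P_k\neq0$ has constant coefficients. Let
$d$ be the distance to $V=\{P_k=0\}$.

\begin{theorem}\label{th:single}
The ind-sheaf $\Sol(\shd_X/\shd_XP)$ is regular if and only if, locally uniformly
in $x$,
\begin{equation}\label{eq:garding}
|P_{k-j}(x,\xi)|\,d(\xi)^j\leq C\,|P_k(\xi)|
\qquad(\xi\in\C^n,\ 1\leq j\leq k).
\end{equation}
\end{theorem}

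\begin{proof}
The module is pure. By Theorem~\ref{th:main}, we have to compare
\eqref{eq:garding} with the Levi condition for the class of $1$.

If \eqref{eq:garding} holds, then $|P/P_k-1|\leq1/2$ where $d$ is large. By
\eqref{eq:poly}, the Levi condition holds with $\shp=\C P$.

Conversely, assume the Levi condition at $x_0$. We claim that
$P(x,\zeta)\neq0$ for $x$ close to $x_0$ and $d(\zeta)$ large. Otherwise
$P(x_l,\zeta_l)=0$ for sequences with $x_l\to x_0$ and $d(\zeta_l)\to\infty$. Let
$Q_lP\in\shp$ be the operator attached to $\zeta_l$. The $Q_l$ lie in a
finite-dimensional space. Substitute $\xi=\zeta_l+d(\zeta_l)\eta$ in the symbols
of $Q_l$ and $P$, normalize them to have norm $1$, and extract non-zero limits
$q(x,\eta)$ and $p(x,\eta)$. The symbol of the product of the normalized
operators tends to $qp\neq0$, since the other terms of Leibniz's formula are
$O(1/d(\zeta_l))$. The Levi condition then gives $(qp)(x_0,0)\neq0$, whereas
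$p(x_0,0)=0$. This proves the claim.

Hence, for $\xi\notin V$, the polynomial
$t\mapsto\sum_{j\geq0}P_{k-j}(x,\xi)t^j=t^kP(x,\xi/t)$ has no zero in a disc of
radius $c\,d(\xi)$. This bounds its coefficients as in \eqref{eq:garding}.
\end{proof}

\begin{example}
(i) If $dP_k\neq0$ on $V\setminus\{0\}$, then
$|P_k(\xi)|\asymp|\xi|^{k-1}d(\xi)$ and \eqref{eq:garding} always holds. This
applies to the Laplacian with arbitrary holomorphic lower order terms.

(ii) For any $P_k$, the operators
$P_k(\partial)+\sum_{\alpha\neq0}a_\alpha(x)P_k^{(\alpha)}(\partial)$ satisfy
\eqref{eq:garding}, by \eqref{eq:poly}.

(iii) Let $P=\partial_1\partial_2+\sum_ia_i(x)\partial_i+b(x)$. Its principal
symbol is reduced, so $\shd_X/\shd_XP$ has regular singularities along its
characteristic variety in the sense of \cite[Def.~3.3]{KMS}. Here
$d(\xi)=\min(|\xi_1|,|\xi_2|)$. By Theorem~\ref{th:single}, the ind-sheaf of
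temperate solutions is regular if and only if $a_i=0$ for all $i\geq3$. For
$P=\partial_1\partial_2+\partial_3$ on $\C^3$, the zeros $(t,t,-t^2)$ and
Theorem~\ref{th:const} give
\[
SS_{irr}\bigl(\Sol(\shd_X/\shd_XP)\bigr)=\{(x;\xi);\ \xi_1=\xi_2=0\}.
\]
\end{example}

\end{document}
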